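\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\Prob{\mathbb{P}}
\def\diam{\operatorname{diam}}

\begin{document}

\begin{center}
{\huge\bf Realizability of point processes\\[4pt] from finite volume data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
If prescribed functions are the first $k$ correlation functions of a point
process on $\ZZ^d$ or $\RR^d$, then they are also realizable in every finite
box. We prove a converse. For correlations of range $R$, on the lattice or
with a hard core in the continuum, realizability at density $\rho$ in a single
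box of side $(R/\delta)^C$ implies exact realizability in infinite volume at
density $(1-\delta)\rho$. The exponent depends only on $d$ and $k$. For $k=2$
the range may be infinite; on the lattice it suffices that the structure
function be continuous. It follows that the maximal realizable density can be
computed to any accuracy by finite linear programs, for finite range lattice
data and for the step function in every dimension. It also follows that below
this density there is always a realizing process which is a factor of
independent random variables, and so has no long range order. The proof rests
on a site percolation, of density arbitrarily close to one, in which any $k$
sites are independent and all clusters are uniformly bounded.
\end{abstract}

\section{Introduction}

Let $X$ be $\ZZ^d$ or $\RR^d$, with the Euclidean distance. A {\sl point
process} is a random locally finite set $\eta\subset X$. On the lattice its
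correlation function at a finite set $A$ is the probability that
$A\subset\eta$; in the continuum it is the corresponding density.

Fix $k\ge2$. Suppose that we are given a nonnegative, translation invariant
function $g(A)$ of the sets with $|A|\le k$, equal to $1$ when $|A|\le1$. We
say that $(\rho,g)$ is {\sl realizable} in $\Lambda\subset X$ if some point
process in $\Lambda$ has the correlation functions
\begin{equation}\label{corr}
 \rho^{|A|}g(A),\qquad A\subset\Lambda,\quad |A|\le k.
\end{equation}
When $\Lambda=X$ we ask that the process be translation invariant. For pairs we
write $g(x-y)$ in place of $g(\{x,y\})$. In the continuum we assume throughout
that $g$ is measurable and locally bounded and has a {\sl hard core}:
$g(A)=0$ if two points of $A$ are at distance at most $1$.

Deleting points independently lowers $\rho$ and leaves $g$ unchanged, so the
realizable densities form an interval. We denote its upper end by $\bar\rho$
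for $X$, and by $\bar\rho_L$ for the box $\Lambda_L=[0,L]^d\cap X$. We call
$\bar\rho$ the {\sl terminal density}.

The problem of finding $\bar\rho$ comes from the theory of fluids, and it
underlies the approach of Torquato and Stillinger to sphere packing in high
dimensions \cite{TS}. Kuna, Lebowitz and Speer \cite{KLS}, extending work of
Ambartzumian and Sukiasian \cite{AS}, proved realizability at small density and
collected necessary conditions. Their first concluding question asks how the
gap between these two kinds of condition might be bridged. The gap is wide even
in the simplest examples. For the step function $g(x)=1_{\{|x|>1\}}$ on $\RR$
they record $0.395\le\bar\rho<1/2$, and for its analogue on $\ZZ$ a lower bound
of $0.265$ against an upper bound of about $0.3287$.

The two sides of this gap have been of different natures. Upper bounds can be
improved systematically, since $\bar\rho\le\bar\rho_L$ and, by compactness,
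$\bar\rho_L\searrow\bar\rho$. Necessary and sufficient conditions of this type
are given in \cite{KLS2,LRM}, but they are infinite in number and come with no
rate of convergence. Lower bounds beyond the small density regime have come
from constructions fitted to a particular $g$ \cite{CL,CKLS,CIK}. Simulations
\cite{CTS,WST} match $g$ approximately and in a finite box, and so give
evidence rather than proof. There is also reason to doubt that any finite box
could suffice: Goldstein, Kuna, Lebowitz and Speer \cite{GKLS} showed that for
$d\ge2$ the related problem of extending a finite volume measure to a
translation invariant one is, in a certain sense, undecidable.

We show here that one box does suffice, provided that an arbitrarily small
fraction of the density is given up. For $g$ of range $R$ we obtain
\begin{equation}\label{main}
 (1-\delta)\,\bar\rho_L\le\bar\rho\le\bar\rho_L
 \qquad\hbox{whenever}\quad L\ge(R/\delta)^{C},
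\end{equation}
with $C=C(d,k)$ independent of $g$. The process which gives the lower bound has
exactly the prescribed correlations at all distances. Moreover it is a
{\sl factor of independent variables}, that is, a measurable, translation
equivariant function of an i.i.d.\ field on $\ZZ^d$ or of a marked Poisson
process on $\RR^d$. In particular it is mixing.

The idea is as follows. One would like to fill space with independent copies of
the process in the box, separated by empty corridors. The corridors, however,
are themselves correlated over long distances, and they alter $g$. We hide them
in a random set of deleted sites which looks exactly like independent deletion
to any $k$ sites. Benjamini, Gurel-Gurevich and Peled \cite{BGP} showed that
$k$-wise independence does not determine whether a random set percolates. We
need a uniform polynomial bound on the clusters and a factor of independent
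variables, and so we give a construction from the beginning.

The paper is organized as follows. In section~\ref{small} we show that small
local correlations can be prescribed at will. Section~\ref{perc} contains the
construction of the percolation. In section~\ref{finite} we prove
(\ref{main}) for all $k$, and in section~\ref{infinite} we treat pair
correlations of infinite range. Section~\ref{compute} deals with the
computation of $\bar\rho$ and with approximate data. Some limitations and open
questions are listed in section~\ref{conclude}, and the appendix carries out
the discretization for the step function.

\section{Prescribing small correlations}\label{small}

In this section and the next, $Y\subset\RR^d$ is a set of {\sl sites} with
mutual distances at least $1/2$. A ball of radius $W$ contains at most
$(4W+1)^d$ sites. If $\xi\subset Y$ is random, we call the sites of $\xi$
{\sl open} and the others {\sl closed}. The probabilities $\Prob(A\subset\xi)$
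determine the law of $\xi$, and they multiply when independent sets are
intersected.

\begin{lemma}\label{correct}
Let $K\ge1$, $W\ge2$ and $0<\delta\le1/2$. Let $\mathcal S$ be the family of
nonempty sets $S\subset Y$ with $|S|\le K$ and $\diam S\le W$. There is a
constant $C_1=C_1(d,K)$ such that, if $|a_S|\le(\delta/W)^{C_1}$ for all
$S\in\mathcal S$, then some random set $\xi\subset Y$ satisfies
\begin{equation}\label{presc}
 \Prob(A\subset\xi)=(1-\delta)^{|A|}
 \exp\Bigl(\sum_{S\in\mathcal S,\ S\subset A}a_S\Bigr)
\end{equation}
for every finite $A\subset Y$.
\end{lemma}

\begin{proof}
A site $x$ belongs to $n_x\le n:=(4W+1)^{dK}$ members of $\mathcal S$. Define
$b$ by $(1-b)^n=1-\delta$, so that $\delta/n\le b\le1/2$. Since
$\delta/W\le1/4$, we may choose $C_1$ so that the hypothesis gives
$|e^{a_S}-1|\le b^K$.

Independently for each $S\in\mathcal S$, close the subset $T\subset S$ with
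probability
\[
 b^{|T|}(1-b)^{|S\setminus T|}+(-1)^{|T|}(1-b)^{|S|}(e^{a_S}-1).
\]
These numbers are nonnegative and have sum one. The sum of $(-1)^{|T|}$ over
$T\subset S\setminus A$ vanishes unless $S\subset A$. Hence this step leaves $A$
open with probability $(1-b)^{|A\cap S|}$ if $S\not\subset A$, and with
probability $(1-b)^{|S|}e^{a_S}$ if $S\subset A$. Finally close each $x$
independently with probability $1-(1-b)^{n-n_x}$. Multiplying gives
(\ref{presc}).
\end{proof}

We will use the lemma together with inclusion-exclusion. For a function $f$ of
the sets with at most $K$ elements, with $f(\emptyset)=0$, put
$\hat f(S)=\sum_{T\subset S}(-1)^{|S\setminus T|}f(T)$. Then
\begin{equation}\label{mobius}
 f(A)=\sum_{\emptyset\ne S\subset A}\hat f(S),\qquad
 |\hat f(S)|\le2^K\sup|f|.
\end{equation}
If $f(A)$ depends only on $A\cap B$, then $\hat f(S)=0$ unless $S\subset B$.

\section{Percolation with bounded clusters}\label{perc}

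The {\sl $R$-clusters} of $\xi$ are its connected components when open sites at
distance at most $R$ are joined.

\begin{theorem}\label{percthm}
There is a constant $C=C(d,k)$ with the following property. For $R\ge2$ and
$0<\delta\le1/2$ there is a random set $\xi\subset Y$ such that
\begin{itemize}
\item[(i)] $\Prob(A\subset\xi)=(1-\delta)^{|A|}$ whenever $|A|\le k$;
\item[(ii)] every $R$-cluster of $\xi$ has diameter at most $(R/\delta)^C$;
\item[(iii)] $\xi$ is a measurable, translation equivariant function of $Y$ and
of i.i.d.\ marks on its sites.
\end{itemize}
\end{theorem}

A closed surface is a strongly correlated object, so (i) and (ii) pull against
each other. We build the surfaces out of spherical shells. Each shell has a
random radius, as in the decompositions of Linial and Saks \cite{LS}, and this
makes it nearly invisible to a single small group of sites.
Lemma~\ref{correct} then makes it exactly invisible. Two distant groups of
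sites can still detect a shell. We therefore use shells only rarely, and we
choose the places at which they are used by a percolation of the same kind on a
larger scale. This leads to an induction on the number of groups.

\begin{proposition}\label{induct}
Let $j\ge0$ and $K\ge1$. There is a constant $C=C(d,j,K)$ such that for
$R\ge2$ and $0<\delta\le1/2$ some random set $\xi\subset Y$ satisfies (ii),
(iii) and
\begin{itemize}
\item[(i$'$)] $\Prob(A\subset\xi)=(1-\delta)^{|A|}$ whenever $|A|\le K$ and $A$
is a union of at most $j$ sets of diameter at most $R$.
\end{itemize}
\end{proposition}

Theorem~\ref{percthm} is the case $j=K=k$.

\begin{proof}[Proof of Proposition~\ref{induct}]
For $j=0$ condition (i$'$) concerns only $A=\emptyset$, and we take
$\xi=\emptyset$. Assume the statement for $j$ and all values of $K$, $R$ and
$\delta$. We prove it for $j+1$.

Define $\delta_1$ by $(1-\delta_1)^{9^d+1}=1-\delta$, so that
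$\delta_1\ge\delta/(9^d+1)$. We will use the parameters
\[
 w=(R/\delta)^{C_2},\qquad \delta'=(\delta/R)^{C_3}.
\]
The exponents depend only on $d$ and $K$; first $C_2$ is chosen large, and then
$C_3$. All sets $A$ below have at most $K$ elements.

\smallskip\noindent{\sl The net.}
Let $N\subset Y$ be a maximal set of sites with mutual distances greater than
$w$. We obtain it by examining the sites in the order of i.i.d.\ uniform marks
and accepting each one if possible. This is almost surely well defined, since
the graph joining sites at distance at most $w$ has bounded degree. Every site
$x$ is within distance $w$ of some $\pi(x)\in N$. For $z\in N$ put
$B_z=\{x\in Y:|x-z|\le4w\}$. By a comparison of volumes, each site lies in at
most $9^d$ of the sets $B_z$. From now on we condition on $N$.

\smallskip\noindent{\sl Active and passive centers.}
Each $z\in N$ will be declared {\sl active} or {\sl passive}, and will then
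close some sites of $B_z$ using its own independent random variables. A passive
center closes each site of $B_z$ independently with probability $\delta_1$.

An active center chooses $t$ uniformly in $[2w,3w]$ and closes the shell
\begin{equation}\label{shell}
 \{x\in Y:\ t<|x-z|\le t+R\}\subset B_z.
\end{equation}
A given site lies in the shell with probability at most $R/w$. Let $f_z(A)$ be
the logarithm of the probability that $A$ avoids the shell. It depends only on
$A\cap B_z$, and $|f_z(A)|\le2KR/w$. If $C_2$ is large, Lemma~\ref{correct}
applies to the set of sites $B_z$, with $W=R$, with $\delta_1$ in place of
$\delta$, and with $a_S=-\hat f_z(S)$. The active center also closes,
independently of the shell, the sites which are closed by the lemma. By
(\ref{mobius}) it then leaves $A$ open with probability
\begin{equation}\label{active}
 (1-\delta_1)^{|A\cap B_z|}\,e^{\varphi_z(A)},\qquad
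 \varphi_z(A)=\sum_{S\subset A,\ \diam S>R}\hat f_z(S).
\end{equation}
The function $\varphi_z$ depends only on $A\cap B_z$, and $|\varphi_z|\le1$ if
$C_2$ is large. Its essential property is that
\begin{equation}\label{invisible}
 \varphi_z(A)=0\quad\hbox{if}\quad\diam(A\cap B_z)\le R.
\end{equation}

If a site lies in $m$ of the sets $B_z$, we also close it independently with
probability $1-(1-\delta_1)^{9^d-m}$. Let $\xi_1$ be the set of sites which
remain open after all these steps. Given the set of active centers,
\begin{equation}\label{given}
 \Prob(A\subset\xi_1\mid\hbox{active centers})
 =(1-\delta_1)^{9^d|A|}\prod_{z\ {\rm active}}e^{\varphi_z(A)}.
\end{equation}

\smallskip\noindent{\sl Choice of the active centers.}
Let $\sigma\subset Y$ be the random set provided by the induction hypothesis
for the parameters
\[
 j,\qquad K'=9^dK,\qquad R'=17(j+1)w,\qquad \delta',
\]
taken independent of $N$ and of the variables used above. We declare $z\in N$
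active if $z\notin\sigma$.

Suppose that $A=A_0\cup\dots\cup A_j$, where each $A_i$ has diameter at most
$R$. Let $Z$ be the set of $z\in N$ with $\diam(A\cap B_z)>R$. Then
$|Z|\le K'$, and by (\ref{invisible}) only centers in $Z$ contribute to
(\ref{given}).

Join the indices $i$ and $i'$ if some $B_z$ meets both $A_i$ and $A_{i'}$. For
$z\in Z$, the set $B_z$ meets at least two of the $A_i$, so $z$ is associated
with a component containing at least two indices. There are at most
$\lfloor(j+1)/2\rfloor\le j$ such components. The centers associated with one
of them form a set of diameter at most $(j+1)(R+8w)+8w\le R'$.

Thus property (i$'$) of $\sigma$ applies to $Z$ and to all its subsets. The
centers in $Z$ are therefore active independently, each with probability
$\delta'$. Averaging (\ref{given}) we find
\begin{equation}\label{aver}
 \Prob(A\subset\xi_1)=(1-\delta_1)^{9^d|A|}
 \exp\Bigl(\sum_{z\in N}\psi_z(A)\Bigr),
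\end{equation}
where
\[
 \psi_z(A)=\log\bigl(1+\delta'(e^{\varphi_z(A)}-1)\bigr).
\]

\smallskip\noindent{\sl The last correction.}
The function $\psi_z$ is defined for all $A$ with $|A|\le K$. It depends only
on $A\cap B_z$ and satisfies $|\psi_z|\le2\delta'$. Hence the numbers
$a_S=-\sum_z\hat\psi_z(S)$ vanish unless $\diam S\le8w$, and
$|a_S|\le9^d2^{K+1}\delta'$. If $C_3$ is large, Lemma~\ref{correct} applies
with $W=8w$ and $\delta_1$. It gives a set $\xi_2$, independent of $\xi_1$
given $N$, such that
\[
 \Prob(A\subset\xi_2)=(1-\delta_1)^{|A|}
 \exp\Bigl(-\sum_{z\in N}\psi_z(A)\Bigr).
\]
By (\ref{aver}) and the choice of $\delta_1$, the set $\xi=\xi_1\cap\xi_2$
satisfies (i$'$) with $j+1$ in place of $j$.

\smallskip\noindent{\sl The clusters.}
Let $\mathcal C$ be an $R$-cluster of $\xi$. Suppose first that $z=\pi(x)$ is
active for some $x\in\mathcal C$. Then $x$ is enclosed by the closed shell
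(\ref{shell}), which cannot be crossed by steps of length at most $R$. So
$\diam\mathcal C\le6w$.

Otherwise $\pi(\mathcal C)\subset\sigma$. This set is connected by steps of
length at most $2w+R\le R'$, and so
\[
 \diam\mathcal C\le(R'/\delta')^{C(d,j,K')}+2w.
\]
Both bounds are at most a fixed power of $R/\delta$, which proves (ii).

Finally, a random variable attached to a finite set of sites may be generated
from the mark of its lexicographically first site. With this convention every
step commutes with translations, which proves (iii).
\end{proof}

\begin{remark}\label{findep}
For $Y=\ZZ^d$ one may replace (iii) by the requirement that $\xi$ be
translation invariant and {\sl finitely dependent}, meaning that its
restrictions to sets farther apart than some fixed distance are independent.
Holroyd and Liggett \cite{HL} proved that for each $d$ and $w$ there is a
stationary, finitely dependent coloring of $\ZZ^d$, with finitely many colors,
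in which distinct sites within distance $w$ have different colors. If the sites
are examined in the order of these colors, then the net $N$ is finitely
dependent. All the other steps in the construction have finite range.
\end{remark}

\section{Correlations of finite range}\label{finite}

We say that $g$ has {\sl range $R$} if
\begin{equation}\label{range}
 g(A\cup B)=g(A)\,g(B)
\end{equation}
whenever $|A|+|B|\le k$ and the distance between $A$ and $B$ exceeds $R$. For
$k=2$ this says that $g(x)=1$ for $|x|>R$.

\begin{theorem}\label{finthm}
There is a constant $C=C(d,k)$ with the following property. Let $g$ have range
$R\ge2$, let $0<\delta\le1/2$, and let $L\ge(R/\delta)^C$. If $(\rho,g)$ is
realizable in $\Lambda_L$, then $((1-\delta)\rho,g)$ is realized in $X$ by a
factor of independent variables. In particular (\ref{main}) holds.
\end{theorem}

\begin{remark}
(a) Nothing is assumed about the process in the box except its first $k$
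correlation functions. It need not have any symmetry or clustering property.

\noindent(b) No bound on the size of $g$ enters $C$, and $g$ may have zeros
outside the core.

\noindent(c) On $\ZZ^d$ the realizing process may instead be taken finitely
dependent, by Remark~\ref{findep}.

\noindent(d) Question~5 of \cite{KLS} concerns data $g(A)$ which are prescribed
only when $\diam A\le R$. The theorem holds for such data with the same proof.
Condition (\ref{range}) is then not needed, because a set of diameter at most
$R$ meets at most one of the regions constructed below.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{finthm}]
We first divide $X$ into cells. If $X=\ZZ^d$, take $Y=\ZZ^d$ and let each site
be a cell. If $X=\RR^d$, let $Y$ be the set of centers of a saturated random
sequential packing by balls of diameter $1/2$. This is a factor of a marked
Poisson process \cite{Pen}, and every point of space is within distance $1/2$
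of it. We take the Voronoi cells of $Y$, with ties broken lexicographically.
They have diameter at most $1$. In both cases, if $g(A)\ne0$ then the points of
$A$ lie in distinct cells.

Given $Y$, apply Theorem~\ref{percthm} with $R+1$ in place of $R$. For each
$(R+1)$-cluster of $\xi$, call the union of its cells a {\sl region}. Distinct
regions are at distance greater than $R$. If $C$ is large, each region has
diameter at most $L$. It then lies in the translate of $\Lambda_L$ whose lowest
corner is the coordinatewise infimum of the region.

For each region take an independent copy of the process realizing $(\rho,g)$ in
$\Lambda_L$, translate it to this box, and keep the points which fall in the
region. Let $\eta$ be the union of the points kept. It is a factor of
independent variables.

Condition on $Y$ and $\xi$, and let $|A|\le k$. The correlation function of
$\eta$ at $A$ vanishes unless every point of $A$ lies in an open cell. In that
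case it equals
\[
 \prod_{U}\rho^{|A\cap U|}g(A\cap U)=\rho^{|A|}g(A),
\]
where $U$ runs over the regions and we have used (\ref{range}). If $g(A)\ne0$,
then $A$ occupies $|A|$ distinct cells, and by Theorem~\ref{percthm}(i) these
are all open with probability $(1-\delta)^{|A|}$. The correlation function of
$\eta$ is therefore $((1-\delta)\rho)^{|A|}g(A)$.

The upper bound in (\ref{main}) follows by restricting a process in $X$ to the
box.
\end{proof}

\section{Pair correlations of infinite range}\label{infinite}

We now take $k=2$ and write $h=g-1$. Call $F\subset X$ {\sl separated} if its
points are at mutual distances greater than $1$ in the continuum; on the
lattice every set is called separated. For a real even function $a$ on $X$, let
$\|a\|$ be the supremum, over finite separated sets $F$, of the operator norm
of the matrix
\[
 \bigl(a(x-y)\,1_{\{x\ne y\}}\bigr)_{x,y\in F}.
\]
We use Schur's two inequalities for entrywise products of matrices. They give
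\begin{equation}\label{schur}
 \|aa'\|\le\|a\|\,\|a'\|,\qquad \|\theta a\|\le\theta(0)\,\|a\|
 \quad\hbox{if $\theta$ is positive definite.}
\end{equation}

\begin{theorem}\label{infthm}
There is a constant $C=C(d)$ with the following property. Let $R\ge2$,
$0<\delta\le1/2$ and $L\ge(R/\delta)^C$. Suppose that some even function $h_0$,
vanishing for $|x|>R$, satisfies
\begin{equation}\label{tail}
 \|h-h_0\|\le\delta^2/10.
\end{equation}
If $(\rho,g)$ is realizable in $\Lambda_L$, then $((1-\delta)^2\rho,g)$ is
realized in $X$ by a factor of independent variables.
\end{theorem}

\begin{remark}\label{classes}
(a) On $\ZZ^d$, $\|a\|$ is the supremum of the Fourier transform of
$a\,1_{\{x\ne0\}}$ in absolute value. If the structure function is continuous,
then by Fej\'er's theorem (\ref{tail}) holds for every $\delta$ once $R$ is
large. This includes all summable $h$.

\noindent(b) On $\RR^d$ the same is true if $|h(x)|\le\phi(|x|)$ with $\phi$
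decreasing and $\int_0^\infty\phi(r)r^{d-1}\,dr<\infty$. Take for $h_0$ the
restriction of $h$ to $|x|\le R$, and bound the operator norm by the largest
absolute row sum.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{infthm}]
Put $p=1-\delta$, and construct $\eta$ as in the proof of
Theorem~\ref{finthm}. It has density $p\rho$. Define
\[
 \theta(x-y)=p^{-2}\,\Prob(\hbox{$x$ and $y$ lie in the same region}).
\]
This function is positive definite, being an average of Gram kernels, and
$\theta(0)=1/p\le2$.

If $x$ and $y$ are distinct and separated, they lie in distinct cells, and both
cells are open with probability $p^2$. The pair density of $\eta$ is then
\begin{equation}\label{gtilde}
 (p\rho)^2\bigl(1+\theta(x-y)\,h(x-y)\bigr).
\end{equation}
If in addition $|x-y|\le R$, then the two cells, when open, belong to the same
region, so that $\theta(x-y)=1$. In the continuum $\eta$ has no pairs at
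distance at most $1$.

We remove the error in (\ref{gtilde}) by a second, correlated thinning. Put
$h_1=h-h_0$ and, on differences of distinct separated points,
\[
 a=\frac{(1-\theta)h_1}{1+\theta h_1}.
\]
For $|x|\le R$ we have $\theta=1$ and $a=0$, while for $|x|>R$ we have $h_1=h$.
In both cases
\begin{equation}\label{ident}
 (1+\theta h)(1+a)=g.
\end{equation}
Expanding the denominator and using (\ref{schur}) and (\ref{tail}) gives
\[
 \|a\|\le\frac{3\|h_1\|}{1-2\|h_1\|}\le\frac{\delta^2}{3}.
\]
Set $r=\sin\bigl(\pi p^2a/(2\delta^2)\bigr)$. By the power series of the sine,
$\|r\|\le\sinh(\pi/6)<1$.

Since $\eta$ is separated, the matrix on $\eta$ with unit diagonal and
off-diagonal entries $r(x-y)$ is bounded and positive definite. Apply its
square root to independent standard normal marks. This gives, conditionally on
$\eta$, a centered Gaussian field $(G_x)_{x\in\eta}$ with that covariance.
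Delete $x$ if $G_x>0$ and an independent event of probability $2\delta$ occurs.

Each point is deleted with probability $\delta$. By Sheppard's formula two
distinct points are both deleted with probability
\[
 4\delta^2\Bigl(\frac14+\frac{\arcsin r(x-y)}{2\pi}\Bigr)
 =\delta^2+p^2a(x-y).
\]
Hence both are kept with probability $p^2(1+a(x-y))$. By (\ref{gtilde}) and
(\ref{ident}), the remaining process has density $p^2\rho$ and pair density
$(p^2\rho)^2g$. It is again a factor of independent variables.
\end{proof}

\begin{corollary}\label{disorder}
Suppose that $g$ has finite range, or that $k=2$ and $g$ belongs to one of the
classes of Remark~\ref{classes}. Then for every $\rho<\bar\rho$ the pair
$(\rho,g)$ is realized by a factor of independent variables, and in particular
by a mixing process.
\end{corollary}

\begin{proof}
Choose $\rho'$ with $\rho<\rho'<\bar\rho$, and $\delta\le1/2$ with
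$(1-\delta)^2\rho'\ge\rho$. Restrict a realization of $(\rho',g)$ to a large
box, apply Theorem~\ref{finthm} or Theorem~\ref{infthm}, and thin independently
to density $\rho$.
\end{proof}

The strict inequality cannot be dropped. Appendix~A of \cite{KLS} treats the
example on $\ZZ$ with $g(\pm1)=1/2$ and $g(x)=1$ for $|x|>1$. There
$\bar\rho=1/2$, and every realization at this density breaks translation
symmetry. Independent thinning preserves this order. The corollary shows that
it can nevertheless be avoided at every lower density. In the setting of
\cite{TS}, it shows that a test function as in Remark~\ref{classes}(b) which is
realized by any translation invariant packing, even by a mixture of crystals,
is realized by a disordered packing at all smaller densities.

\section{Computing the terminal density}\label{compute}

The constants in our proofs are effective. Thus (\ref{main}) turns the
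necessary conditions in a box into a two-sided test.

\begin{theorem}\label{compthm}
There are algorithms which, given a rational $\epsilon>0$, compute $\bar\rho$
with error at most $\epsilon$ in each of the following cases:
\begin{itemize}
\item[(a)] $X=\ZZ^d$, with $d$ and $k$ arbitrary, and $g$ rational and of given
finite range;
\item[(b)] $X=\RR^d$, with $d$ arbitrary, $k=2$, and $g(x)=1_{\{|x|>1\}}$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a) choose a rational $\delta$, and $L$ as in Theorem~\ref{finthm}. For
rational $\rho$, realizability in $\Lambda_L$ is the solvability in nonnegative
unknowns of a finite rational linear system; the unknowns are the probabilities
of the subsets of $\Lambda_L$. If the system has no solution then
$\bar\rho\le\rho$, and if it has one then $\bar\rho\ge(1-\delta)\rho$. Since
$\bar\rho\le1$, testing $\rho=\delta,2\delta,\dots$ locates $\bar\rho$ to
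within $2\delta$. Case (b) requires a discretization, which is given in the
appendix.
\end{proof}

In case (a) a solvable system has, by Carath\'eodory's theorem, a solution
supported on no more configurations than there are equations. For fixed $d$ and
$k$ this number is polynomial in $R/\delta$. Thus a lower bound within a factor
$1-\delta$ of the truth can be certified by polynomially many finite
configurations and their weights.

The data in the box need not be exact. This is the situation in a simulation,
whose output is a finite list of configurations which match $g$ approximately.

\begin{proposition}\label{robust}
Let $X=\ZZ^d$, $L\ge2$ and $0<\delta\le1/2$. There is a constant $C'=C'(d,k)$
with the following property. If a process in $\Lambda_L$ has correlation
functions $\rho^{|A|}g(A)e^{u(A)}$ for $|A|\le k$, with $u(\emptyset)=0$ and
$|u|\le(\delta/L)^{C'}$, then $((1-\delta)\rho,g)$ is realizable in
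$\Lambda_L$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{correct} with $Y=\Lambda_L$, $K=k$, $W=L\sqrt d$ and
$a_S=-\hat u(S)$, and intersect the process with an independent copy of the
resulting set.
\end{proof}

Combined with Theorem~\ref{finthm} or Theorem~\ref{infthm}, this shows that a
sufficiently accurate fit in one box, which respects the zeros of $g$, proves
exact realizability in $\ZZ^d$ at a slightly lower density.

\section{Concluding remarks}\label{conclude}

Our results close the gap between necessary and sufficient conditions in
principle, and with a polynomial rate. They do not yet close it numerically.
The exponents are large, the linear programs have exponentially many unknowns,
and we have not improved the bounds quoted in the introduction. Nor do we
decide the conjecture of \cite{TS}. Several questions remain.

1) What is the best exponent in (\ref{main})? For $k=2$ and $d=1$ it would be
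of interest to optimize the percolation of section~\ref{perc} until the bound
can be used in an actual computation.

2) Can the hard core be dispensed with in the continuum? We use it to ensure
that distinct points lie in distinct cells, and to bound the covariance in
section~\ref{infinite}.

3) Is there a version of Theorem~\ref{infthm} for $k\ge3$? One would need a
replacement for the Gaussian thinning which prescribes higher correlations of
long range.

4) Which $g$ have a mixing realization at $\rho=\bar\rho$ itself? Our method
always gives up a little density, and the example following
Corollary~\ref{disorder} shows that the answer depends on $g$.

\appendix
\section{The step function}

We complete the proof of Theorem~\ref{compthm}(b). Here $g(x)=1_{\{|x|>1\}}$,
and $c_1,c_2,\dots$ are effective constants depending only on $d$. The hard
core gives $\bar\rho\le c_1$, so we need only consider $\rho\le c_1$. Fix a
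rational $\delta\le1/2$ and an integer $L$ as in Theorem~\ref{finthm}, with
$R=2$.

Divide $\Lambda=\Lambda_L$ into cubes of side $s$, where $1/s$ is an integer
and $s\sqrt d\le1/4$. Consider the problem of finding a random set of occupied
cubes with the following properties. Each cube is occupied with probability
$\rho s^d$. Two distinct cubes are both occupied with probability
\begin{itemize}
\item $0$, if all distances between their points are at most $1$;
\item $\rho^2s^{2d}$, if all these distances exceed $1$;
\item at most $\rho^2s^{2d}$, in the remaining case.
\end{itemize}
For rational $\rho$ this is a finite rational linear program. A realization of
$(\rho,g)$ in $\Lambda$ has at most one point in each cube, and so provides a
solution. Hence $\bar\rho\le\rho$ if there is no solution.

We claim that, if $s\le(\delta/L)^{c_2}$, the existence of a solution implies
\begin{equation}\label{claim}
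 \bar\rho\ge(1-\delta)^3\rho.
\end{equation}
The theorem then follows by testing finitely many $\rho$, as in case (a).

Given a solution, put an independent uniform point in each occupied cube,
dilate by $\lambda=(1-2s\sqrt d)^{-1}$, and restrict to $\Lambda$. The
resulting process $\tilde\eta$ has constant density
$\tilde\rho=\lambda^{-d}\rho\ge(1-\delta)\rho$. Its pair density is
$\tilde\rho^{\,2}\tilde g(x,y)$, where
\[
 0\le g(x-y)-\tilde g(x,y)\le1_{\{1<|x-y|\le1+c_3s\}}.
\]
In particular it has the required hard core. We supply the missing pairs by
mixing with configurations of at most two points.

Put $\rho_*=(1-\delta)\tilde\rho$ and
$q(x,y)=\rho_*^2\,(g(x-y)-\tilde g(x,y))$. Then
$\int_\Lambda q(x,y)\,dy\le m:=c_4s\rho_*$. Let $\nu$ be the measure on
configurations made up of three parts:
\begin{itemize}
\item two-point configurations, with pair density $q$;
\item one-point configurations, with density $m-\int_\Lambda q(x,y)\,dy$;
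\item the empty configuration, with the weight which brings the total mass to
$\omega:=mL^d$.
\end{itemize}
The last weight is nonnegative, since the first two parts together carry $mL^d$
points. Thus $\nu$ has density $m$, pair density $q$ and total mass $\omega$.

Now divide $\Lambda$ into cubes of side $1/\lceil\sqrt d\,\rceil$. Each
contains at most one point of $\tilde\eta$. Apply Lemma~\ref{correct} with
$K=2$ to their centers, rescaled to unit spacing, taking $W$ to be their
diameter. Take $a_S=\alpha_1$ for single cubes and $a_S=\alpha_2$ for pairs,
where
\[
 e^{\alpha_1}=\frac{1-c_4s}{1-\omega},\qquad
 e^{2\alpha_1+\alpha_2}=\frac1{1-\omega}.
\]
Both $|\alpha_1|$ and $|\alpha_2|$ are at most $c_5sL^d$, so the lemma applies
if $c_2$ is large. Keep the points of $\tilde\eta$ which lie in open cubes, the
open set being independent of $\tilde\eta$, and let $\mu$ be the law of the
result. It has density $(\rho_*-m)/(1-\omega)$ and pair density
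$\rho_*^2\tilde g/(1-\omega)$.

The probability measure $(1-\omega)\mu+\nu$ therefore has density $\rho_*$ and
pair density $\rho_*^2\tilde g+q=\rho_*^2g$. So
$\bar\rho_L\ge\rho_*\ge(1-\delta)^2\rho$, and Theorem~\ref{finthm} gives
(\ref{claim}). \hfill$\square$

\end{document}
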